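\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\F}{\mathcal F}
\newcommand{\M}{\mathcal M}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Landau--Kolmogorov constants on the half-line]{Asymptotics of the best constants in the Landau--Kolmogorov inequality on the half-line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to absolute factors and for all $0<k<n$, the best constant $C_{n,k}$ in the Landau--Kolmogorov inequality for the uniform norm on the half-line. Outside the window $n-k\asymp n^{2/3}$ we also find its exact asymptotics. In particular, $C_{n,1}\sim4n/\pi$ and $C_{n,n-1}\sim2n/\pi$. The proof has parallels with a conformal mapping method from polynomial approximation.
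\end{abstract}

\maketitle

\section{Introduction}

According to E. Landau \cite{La}, $\|f'\|\le2\|f\|^{1/2}\|f''\|^{1/2}$, where $\|\cdot\|$ is the uniform norm on $[0,\infty)$, and the constant $2$ cannot be lowered. For $0<k<n$ let $C_{n,k}$ be the least constant in
\begin{equation}\label{LK}
\|f^{(k)}\|\le C_{n,k}\,\|f\|^{1-k/n}\,\|f^{(n)}\|^{k/n},
\end{equation}
where $f^{(n-1)}$ is locally absolutely continuous. On the whole axis the analogous constants were computed by A. N. Kolmogorov \cite{Ko}, and they all lie between $1$ and $\pi/2$. On the half-line they are unbounded, and no general formula is known.

A. P. Matorin \cite{Ma} proved that $C_{n,k}\le T_n^{(k)}(1)/T_n^{(n)}(1)^{k/n}$, where $T_n$ is the Chebyshev polynomial. This gives $C_{n,1}\le(e/2+o(1))n$. S. B. Stechkin \cite{St} found upper and lower estimates for all $n$ and $k$, whose ratio is exponential in $\min\{k,n-k\}$. I. J. Schoenberg and A. Cavaretta \cite{SC} identified the extremal function as a limit of perfect splines and computed the constants for small $n$, but the knots of these splines are not explicit. For further history see \cite{Ar,Sh}.

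More is known in Hilbert space. Continuing the work of V. N. Gabushin \cite{Ga}, G. A. Kalyabin \cite{Ka} showed that the best bound for $|f^{(k)}(0)|$ under the condition $\int_0^\infty(|f|^2+|f^{(n)}|^2)\le1$ is
$$
\Big(\sin\frac{\pi(2k+1)}{2n}\Big)^{-1/2}\prod_{j=1}^k\cot\frac{\pi j}{2n},
$$
and he found the asymptotics of this expression. For the uniform norm we know of no earlier answer to either part of the following problem.

\begin{problem}\label{prob}
Find the order of $C_{n,k}$, uniformly in $n$ and $k$, and its asymptotics as $n\to\infty$.
\end{problem}

\begin{remark}
By translation, dilation and multiplication by a constant, $C_{n,k}$ is the supremum of $|f^{(k)}(0)|$ under the conditions $\|f\|\le1$, $\|f^{(n)}\|\le1$.
\end{remark}

To state the answer, put
\begin{gather*}
K(\theta)=\int_0^\theta\log\cot\frac{\pi s}2\,ds,\qquad
D(y)=\left|\frac{2y}{1-y^2}-\log\Big|\frac{1+y}{1-y}\Big|\right|,\\
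S(\theta)=\frac{(4/\pi)^\theta}{2\sqrt{\sin\pi\theta}}
\exp\left\{\frac1\pi\int_0^\infty\frac{\log D(y\cot\frac{\pi\theta}2)}{1+y^2}\,dy\right\}.
\end{gather*}
We prove that for all $0<k<n$, with absolute constants,
\begin{equation}\label{order}
C_{n,k}\asymp\Big(\frac1{\sqrt{n-k}}+\frac{n-k}n\Big)e^{nK(k/n)},
\end{equation}
and that, as $n\to\infty$,
\begin{align}
C_{n,k}&\sim\frac{(4n/\pi)^k}{(2k-1)!!}&&\text{if $k$ is fixed},\label{left}\\
C_{n,k}&\sim S(k/n)\,e^{nK(k/n)}&&\text{if $k\to\infty$ and $(n-k)n^{-2/3}\to\infty$},\label{main}\\
C_{n,k}&\sim\frac{(2n/\pi)^{n-k}}{(n-k)!}&&\text{if $n-k=o(n^{2/3})$}.\label{right}
\end{align}
For example, $C_{2k,k}\sim S(1/2)e^{4\mathbf Gk/\pi}$, where $\mathbf G$ is Catalan's constant. In the remaining window $n-k\asymp n^{2/3}$ we obtain only the order \eqref{order}; see the Appendix.

Our proof shares a cosine form and a linear limit problem with the scheme that F. Nazarov, F. Peherstorfer, A. Volberg and P. Yuditskii \cite{NPVY}, building on \cite{EY}, used for the approximation of $|x|^p$ on two intervals. They write the extremal function as the cosine of a conformal map and renormalize. After an explicit term is split off, the limit map is the logarithm of a Cauchy integral, and the boundary condition becomes linear. A spline is not analytic, and here a conformal map appears in the Laplace variable. Our steps are as follows.
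\begin{itemize}
\item[1.] The numbers $f^{(j)}(0)$ are collected in a polynomial. Essentially, this polynomial is $e^{nU}$ times a Cauchy integral $A$, where $U$ is an explicit conformal map.
\item[2.] After a renormalization depending on $k/n$, a nearly extremal $f$ is a cosine and $f^{(n)}$ is the sign of a cosine. Both phases are read off from the boundary values of $U$.
\item[3.] In the limit, the two constraints become a bound for $|A|$ on the imaginary axis. This problem is linear in $\log A$, and its solution gives $S(\theta)$.
\end{itemize}
The exponent $K$ and the roots of $1+(-1)^nz^{2n}$ already occur in the Hilbert space problem \cite{Ga,Ka}. Equalizing an amplitude by an outer function goes back to Bernstein, Szeg\H o and Widom, see \cite{Wi}. For limit passages from sharp constants to entire functions, as in Section 5, see \cite{Gz}.

We assume $n\ge3$. The letters $c,C$ denote positive constants, which are absolute in Sections 2--4. We write $\|\cdot\|_q$ for the norm of $L^q(\R)$, $H^2$ for the Hardy space of the right half-plane, $W^1$ for the space of $h$ with $h,h'\in L^2(\R)$, and
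$$
\F h(t)=\frac1{2\pi}\int_\R e^{ity}h(y)\,dy.
$$

\section{A Special Conformal Mapping}

For $\Re z>0$ put
\begin{equation}\label{U}
U(z)=\frac2\pi\int_0^z\frac{\arctan s}s\,ds=\frac1\pi\int_{-\pi/2}^{\pi/2}\log(1+ze^{i\varphi})\,d\varphi.
\end{equation}
The second form shows that $\Re U'>0$. So $U$ is a conformal map; its image is a curvilinear half-strip. It is continuous up to the imaginary axis, and
$$
U(z)=\log z+U(1/z),\qquad \Re U(iy)=\log^+|y|.
$$
Define an odd function by $\gamma(y)=\Im U(iy)$ for $|y|<1$ and $\gamma(y)=-\gamma(1/y)$ for $|y|>1$. For $y>0$,
\begin{equation}\label{gamma}
\begin{gathered}
\gamma'(y)=\frac1{\pi y}\log\Big|\frac{1+y}{1-y}\Big|,\\
|\gamma''(y)|=\frac{D(y)}{\pi y^2}\asymp\min(y,y^{-3})\max(1,|1-y|^{-1}).
\end{gathered}
\end{equation}
The expansions in powers of $y$ and $1/y$ show that $\gamma''>0$ on $(0,1)$ and $\gamma''<0$ on $(1,\infty)$.

With a scale $x>0$ we associate the numbers
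$$
p=\frac{2nx}{\pi(1+x^2)},\qquad N=n\min(x^3,x^{-1}).
$$
Since $\frac d{d\alpha}\Re U(xe^{i\alpha})=-\frac1\pi\operatorname{artanh}\frac{2x\sin\alpha}{1+x^2}$, we have
\begin{equation}\label{saddle}
n\Re U(xe^{i\alpha})\le nU(x)-p(1-\cos\alpha),\qquad|\alpha|\le\pi/2.
\end{equation}
In particular, $\max(1,x^n)\le e^{nU(x)-p}$. The scale adapted to the $k$-th derivative is
\begin{equation}\label{scale}
x=\cot\frac{\pi\theta}2,\qquad\theta=\frac kn.
\end{equation}
For it, $xU'(x)=1-\theta$ and $U(x)-(1-\theta)\log x=K(\theta)$. Also
$$
p=\frac n\pi\sin\pi\theta\asymp\min\{k,n-k\},\qquad N\asymp\frac{k(n-k)^3}{n^3}.
$$

The discrete counterpart of $e^{nU}$ is the Butterworth polynomial \cite{Bu}
$$
P(z)=\prod_{j=1}^n(z+\omega_j),\qquad\omega_j=e^{i\pi(2j-n-1)/(2n)}.
$$
It satisfies $z^nP(1/z)=P(z)$ and $|P(iy)|^2=1+y^{2n}$. Write $P=e^{nU+\eps_n}$, so that $\eps_n(1/z)=\eps_n(z)$.

\begin{lemma}\label{lP}
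For $\Re z\ge0$ we have $0\le\Re\eps_n\le\frac12\log2$, and $\|\eps_n(i\cdot)\|_{3/2}\le Cn^{-2/3}$. For each $r<1$, $\eps_n=O(1/n)$ uniformly on the sets $|z|\le r$, $|z|\ge1/r$ and $|\arg z|\le\pi/3$.
\end{lemma}

\begin{proof}
The function $\eps_n$ is bounded in the half-plane, is $O(1/z)$ at infinity, and
$$
\Re\eps_n(iy)=\tfrac12\log\big(1+\min(|y|,|y|^{-1})^{2n}\big).
$$
The first two claims follow from the maximum principle and M. Riesz's theorem on conjugate functions. The last holds because $\frac1n\log P=\frac1n\sum\log(1+z\omega_j)$ is the midpoint sum for the second integral in \eqref{U}.
\end{proof}

Put
$$
a(z)=\frac{(xz)^n}{P(xz)},\qquad b(z)=\frac1{P(xz)}.
$$
As functions of a real variable $y$, the letters $a,b$ mean $a(iy),b(iy)$. Thus $|a|^2+|b|^2=1$. Let $t_0=0$ for $x\ge1$, and $t_0=x\sum\omega_j=x/\sin\frac\pi{2n}$ for $x<1$. Finally, let $L(y)=\log(2+\big||y|-1\big|^{-1})$. Uniformly in $x$,
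\begin{equation}\label{L}
\int_\R L(xy)^2\min(y^2,y^{-2})\,dy\le C.
\end{equation}

\begin{lemma}\label{lder}
We have
$$
|(e^{it_0y}a)'|+|(e^{it_0y}b)'|\le CNL(xy)\,y^{\pm2},
$$
with the upper sign for $x<1$ and the lower sign for $x\ge1$.
\end{lemma}

\begin{proof}
Let $Y=xy$ and $\Sigma=\sum(iY+\omega_j)^{-1}$. Then $db/dY=-i\Sigma b$ and $da/dY=(n/Y-i\Sigma)a$. Also $|a|\le|Y|^n$ and $|b|\le|Y|^{-n}$.

For $1/2\le|Y|\le2$ we have $|\Sigma|\le CnL(Y)$, because $|iY+\omega_j|$ is at least $\big||Y|-1\big|$ and at least $\min\{j,n+1-j\}/n$. For $|Y|\le1/2$ we have $\Sigma=\sum\omega_j+O(nY^2)$, because $\sum\omega_j^2=0$. For $|Y|\ge2$ we have $n/Y-i\Sigma=O(n/Y^2)$.

Hence the $Y$-derivatives of $a$ and $b$ are $O(nL(Y)Y^{-2})$, while those of $e^{iY\sum\omega_j}a$ and $e^{iY\sum\omega_j}b$ are $O(nL(Y)Y^2)$. It remains to multiply by $x$.
\end{proof}

\section{Extremal Problem}

Fix $x>0$. A \emph{pair} is a couple $(u,v)$ of bounded functions on $[0,\infty)$ with $v=(-x)^nu^{(n)}$. Its norm is $\max(\|u\|,\|v\|)$. Put $f(t)=u(xt)$. Then $C_{n,k}$ is the supremum of $|f^{(k)}(0)|$ over pairs of norm at most one. We allow complex values; taking real parts shows that this does not change the supremum.

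To a pair we attach the functions
$$
R(z)=\sum_{j=0}^{n-1}(-1)^jf^{(j)}(0)z^{n-1-j},\qquad A(z)=\frac{xR(xz)}{P(xz)}\in H^2.
$$
Integration by parts gives
\begin{equation}\label{lap}
xR(xz)=\int_0^\infty e^{zt}\big(v(t)-(xz)^nu(t)\big)\,dt,\qquad\Re z<0.
\end{equation}
Let $\M=\M(n,x)$ be the supremum of $|A(1)|$ over pairs of norm at most one. Theorem \ref{tred} will reduce Problem \ref{prob} to the study of $\M$. The next two lemmas give upper and lower bounds for it.

\begin{lemma}\label{lid}
For every pair and every $\chi\in W^1$,
\begin{equation}\label{id}
\frac1{2\pi}\int_\R A(iy)\chi(y)\,dy=\int_0^\infty\big(v\,\F[b\chi]-u\,\F[a\chi]\big)\,dt.
\end{equation}
\end{lemma}

\begin{proof}
Let $g=\F[b\chi]$, so that $x^ng^{(n)}=\F[a\chi]$. For $j\le n$ we have $y^jb\chi\in W^1$, hence $g^{(j)}\in L^1$. The derivatives of $u$ up to order $n$ are bounded. So we may integrate by parts, and the right side of \eqref{id} equals $x^n\sum_j(-1)^ju^{(j)}(0)g^{(n-1-j)}(0)$. This is the left side.
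\end{proof}

\begin{lemma}\label{lcon}
Let $\hat u,\hat v\in L^2(\R)$, let $u=\F\hat u$ and $v=\F\hat v$ be bounded on $\R$, and suppose that
$$
\bar b\hat v-\bar a\hat u=B(-iy)\quad\text{for some }B\in H^2.
$$
Then $(u,v)$ is a pair on $[0,\infty)$, and $|A(1)-B(1)|\le e^{-p}(\|u\|_\infty+\|v\|_\infty)$. In particular, this applies to
\begin{equation}\label{uB}
u_B=-\F[aB(-iy)],\qquad v_B=\F[bB(-iy)],
\end{equation}
whenever these functions are bounded.
\end{lemma}

\begin{proof}
We have $\hat v-(-ixy)^n\hat u=P(-ixy)B(-iy)$, and $\F[B(-iy)]$ is supported in $t\le0$. Hence $v=(-x)^nu^{(n)}$ for $t>0$.

Take $\chi=1/(1-iy)$ in \eqref{id}. The left side is $A(1)$. If the integral on the right is extended over $\R$, it becomes $B(1)$, by Parseval's identity and Cauchy's formula. For $t<0$ we have $\F[a\chi]=a(1)e^t$ and $\F[b\chi]=b(1)e^t$. Finally, $a(1),b(1)\le e^{-p}$ by \eqref{saddle} and Lemma \ref{lP}.
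\end{proof}

\section{Uniform Estimates}

We use Carlson's inequality $\|\F h\|_1\le C\|h\|_2^{1/2}\|h'\|_2^{1/2}$. Its left side does not change if $h$ is multiplied by $e^{it_0y}$. So Lemmas \ref{lder} and \ref{lid} give, for pairs of norm at most one,
\begin{equation}\label{carl}
\Big|\int A(iy)\chi(y)\,dy\Big|\le C\|\chi\|_2^{1/2}\Big(\|\chi'\|_2+N\big\|(y^2+y^{-2})L(xy)\chi\big\|_2\Big)^{1/2}.
\end{equation}
Let $E(z)=z^3/(1+z)^6$. Apply \eqref{carl} and \eqref{L} to $\chi=E(iy)/(z-iy)$. By Cauchy's formula for $AE$,
\begin{equation}\label{point}
|A(z)|\le C\,\frac{1+\sqrt N}{(\Re z)^2},\qquad\tfrac12\le|z|\le2,\quad\Re z>0.
\end{equation}

\begin{theorem}\label{tred}
With the scale \eqref{scale},
\begin{equation}\label{upper}
C_{n,k}\le C\,\frac{1+\sqrt N}{\sqrt p}\,e^{nK(\theta)},
\end{equation}
and, as $p\to\infty$,
\begin{equation}\label{red}
C_{n,k}=\frac{e^{nK(\theta)}}{\sqrt{2\pi p}}\Big(\M+o(1+\sqrt N)\Big).
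\end{equation}
\end{theorem}

\begin{proof}
Take a pair of norm at most one. The number $(-1)^kf^{(k)}(0)$ is the mean of $\Phi(z)=z^{k-n+1}R(z)$ over the circle $z=xe^{i\alpha}$. Put $\Lambda=(1+\sqrt N)e^{nK(\theta)}$. Use \eqref{point}, Lemma \ref{lP} and \eqref{saddle} on the right half of the circle, and \eqref{lap} on the left half. This gives
\begin{equation}\label{circle}
|\Phi(xe^{i\alpha})|\le C\Lambda\,\frac{e^{-p(1-\max(\cos\alpha,0))}}{\cos^2\alpha}.
\end{equation}

We need a bound near the imaginary axis as well. Note that $p\ge2/\pi$, and let $r_\pm=xe^{\pm1/p}$. The function $nU(r)+(k-n)\log r$ is critical at $r=x$, and its second derivative in $\log r$ is $O(p)$ on $[r_-,r_+]$. So the same argument, at the scales $r_\pm$, gives $|\Phi(r_\pm e^{i\alpha})|\le C\Lambda/\cos^2\alpha$. The maximum principle for
$$
(1+z^2/r_+^2)^2(1+z^2/r_-^2)^2\,\Phi(z)
$$
in the annulus now yields $|\Phi|\le Cp^4\Lambda$ on $|z|=x$. This proves \eqref{upper} for bounded $p$.

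For large $p$, use the last bound where $|\cos\alpha|<p^{-5}$ and \eqref{circle} elsewhere. The arc $|\alpha|>\pi/3$ then contributes $O(\Lambda/p)$. For $|\alpha|\le\pi/3$,
$$
\Phi(xe^{i\alpha})=e^{i\alpha}A(e^{i\alpha})\,e^{nK(\theta)}\exp\Big(-\frac{p\alpha^2}2+O(p|\alpha|^3)+O(1/n)\Big).
$$
By \eqref{point} and Cauchy's estimate, $A(e^{i\alpha})=A(1)+O((1+\sqrt N)|\alpha|)$ on this arc. Laplace's method, with the majorant \eqref{circle}, gives
$$
(-1)^kf^{(k)}(0)=\frac{e^{nK(\theta)}}{\sqrt{2\pi p}}\big(A(1)+o(1+\sqrt N)\big),
$$
uniformly over the pairs. Both claims follow.
\end{proof}

To estimate the pairs \eqref{uB}, put $\|h\|_*=\sup_y(|h|+|yh'|)(y^2+y^{-2})$.

\begin{lemma}\label{lvdc}
$\|\F[ah]\|_\infty+\|\F[bh]\|_\infty\le C\|h\|_*/(1+\sqrt N)$.
\end{lemma}

\begin{proof}
For $N\le1$ use $\|h\|_1\le C\|h\|_*$. Let $N>1$. Let $a_0$ and $b_0$ be the restrictions of $e^{-in\gamma(xy)}$ to $|xy|>1$ and $|xy|<1$, respectively, extended by zero. By Lemma \ref{lP},
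$$
\|a-a_0\|_{3/2}+\|b-b_0\|_{3/2}\le C(nx)^{-2/3}\le CN^{-2/3}.
$$
By H\"older's inequality we may replace $a,b$ by $a_0,b_0$.

Van der Corput's lemma \cite[Ch.~VIII]{Sn} states that if $|\Psi''|\ge\lambda$ on an interval $J$, then
$$
\Big|\int_Je^{i\Psi}h\Big|\le C\lambda^{-1/2}\Big(\sup_J|h|+\int_J|h'|\Big).
$$
For $\Psi=ty-n\gamma(xy)$, \eqref{gamma} gives $|\Psi''|\ge cN\min(|y|,|y|^{-3})$. Hence the set $2^j\le|y|\le2^{j+1}$, cut at $\pm1/x$ if necessary, contributes at most $CN^{-1/2}2^{-|j|/2}\|h\|_*$. Sum over $j\in\mathbb Z$.
\end{proof}

\section{Asymptotics at the Ends}

We have $K(1-\theta)=K(\theta)$ and $\cot s\le1/s$. So \eqref{upper} implies
\begin{equation}\label{crude}
\max(C_{n,j},C_{n,n-j})\le C\Big(\frac{2en}{\pi j}\Big)^j,\qquad0<j<n.
\end{equation}
Note also that $P(z/n)\to e^{2z/\pi}$ locally uniformly. For the classical facts on entire functions used below, see \cite{Bo}.

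\begin{theorem}\label{tends}
The relations \eqref{left} and \eqref{right} hold.
\end{theorem}

\begin{proof}
\emph{1. Fixed $k$.} Take $x=n$, so that $u(t)=f(t/n)$. For pairs of norm at most one, \eqref{crude} gives $\|u^{(j)}\|\le C(2e/\pi j)^j$. So any sequence of such $u$, with $n\to\infty$, has a subsequence converging locally uniformly, with all derivatives, to an entire function $F$ with the same bounds.

By Stirling's formula, $F(z^2)$ has exponential type at most $\omega=\sqrt{8/\pi}$. It is bounded by $1$ on $\R$. Bernstein's inequality for its derivative of order $2k$ gives
\begin{equation}\label{bern}
|F^{(k)}(0)|\le\omega^{2k}\frac{k!}{(2k)!}=\frac{(4/\pi)^k}{(2k-1)!!}.
\end{equation}
This is the upper bound in \eqref{left}.

Conversely, for small $\delta>0$ let
$$
F(t)=\cos\big((\omega-4\delta)\sqrt t\big)\Big(\frac{\sin\delta\sqrt t}{\delta\sqrt t}\Big)^4 .
$$
This function is integrable on $[0,\infty)$, and it satisfies \eqref{bern} for all $k$. Therefore
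$$
\check F(z)=\int_0^\infty e^{zt}F(t)\,dt=\sum_{j\ge0}F^{(j)}(0)(-z)^{-j-1}\qquad(\Re z<0)
$$
is an entire function of $1/z$, of exponential type at most $2/\pi$, and it is bounded on the imaginary axis. By the Phragm\'en--Lindel\"of theorem, $B(z)=-e^{-2/(\pi z)}\check F(z)$ is bounded for $\Re z>0$. It is $O(1/z)$ at infinity, so $B\in H^2$.

Consider the pair \eqref{uB}. Since $\|b\|_1=O(1/n)$, we have $\|v_B\|\to0$. Further, $a(z)=1/P(1/(nz))$, so $a(iy)e^{2/(\pi iy)}-1$ tends to zero and is $O(1/(1+|y|))$ uniformly in $n$. By dominated convergence, $\|u_B-F\|\to0$. So the norm of the pair tends to $1$, and \eqref{crude} shows that $u_B^{(k)}(0)\to F^{(k)}(0)$. Letting $\delta\to0$ gives \eqref{left}.

\smallskip
\emph{2. Fixed $m=n-k$.} Take $x=1/n$. The coefficient of $z^{j-1}$ in $xR(xz)$ is $\pm n^{-j}f^{(n-j)}(0)$. For pairs of bounded norm it is $O((2e/\pi j)^j)$, by \eqref{crude}. So, along a subsequence, $xR(xz)$ converges locally uniformly to an entire function $\mathcal R$ of exponential type at most $2/\pi$, and $v$ converges weak-$*$ to some $V$.

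By \eqref{lap}, $\mathcal R(z)=\int_0^\infty e^{zt}V\,dt$ for $\Re z<0$. The Paley--Wiener theorem, applied to $\mathcal R(z-1)$, shows that $V=0$ on $(2/\pi,\infty)$. Hence
\begin{equation}\label{mom}
\lim n^{-m}|f^{(n-m)}(0)|=\Big|\int_0^{2/\pi}V(t)\frac{t^{m-1}}{(m-1)!}\,dt\Big|\le\frac{(2/\pi)^m}{m!}\|V\|.
\end{equation}

Conversely, take $V\in C_c^\infty(0,2/\pi)$ with $0\le V\le1$, and let $B(z)=\int e^{z(t-2/\pi)}V(t)\,dt$. Pointwise, $a\to0$ and $b\to e^{-2iy/\pi}$. By dominated convergence, $\|u_B\|\to0$ and $\|v_B-V\|\to0$. Letting $V$ increase to $1$ in \eqref{mom}, we get \eqref{right} for fixed $m$.

\smallskip
\emph{3. The case $m\to\infty$, $m=o(n^{2/3})$.} With the scale \eqref{scale} we have $x\to0$, $N\to0$ and $p\sim m$. Also $nK(m/n)=m\log\frac{2en}{\pi m}+O(m^3/n^2)$. By \eqref{red} and Stirling's formula, it suffices to prove that $\M\to1$. Note that $a\to0$ pointwise, and $e^{it_0y}b\to1$ pointwise by Lemma \ref{lder}.

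Take
$$
\chi(y)=\frac{(1+\delta)^4}{(1-iy)(1+i\delta y)^4}
$$
in \eqref{id}. The left side is $A(1)$. The function $\F\chi$ is a convolution of positive kernels, so $\|\F\chi\|_1=\chi(0)=(1+\delta)^4$. By Carlson's inequality, Lemma \ref{lder} and \eqref{L}, both $\F[a\chi]$ and $\F[(e^{it_0y}b-1)\chi]$ tend to zero in $L^1$. Thus $\limsup\M\le(1+\delta)^4$.

Now take $B(z)=1/((z+\delta)(1+\delta z))$. Then $0\le\F[B(-iy)]\le1$. By dominated convergence, $\|u_B\|_\infty\to0$ and $\|v_B\|_\infty\le1+o(1)$. Lemma \ref{lcon} gives $\liminf\M\ge(1+\delta)^{-2}$. Let $\delta\to0$.

The general case of \eqref{right} follows from cases 2 and 3 by passing to subsequences.
\end{proof}

\begin{theorem}\label{torder}
The two-sided estimate \eqref{order} holds for all $0<k<n$.
\end{theorem}

\begin{proof}
We have $(1+\sqrt N)/\sqrt p\asymp(n-k)^{-1/2}+(n-k)/n$, so \eqref{upper} is the upper bound. For $B=(1+\sqrt N)E$, the pair \eqref{uB} has bounded norm, by Lemma \ref{lvdc}. Lemma \ref{lcon} then gives $\M\ge c(1+\sqrt N)$ for large $p$. So \eqref{red} gives the lower bound for $p\ge p_0$, with an absolute $p_0$. If $p<p_0$, then $k$ or $n-k$ is bounded, and Theorem \ref{tends} applies.
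\end{proof}

\section{Asymptotics in the Main Range}

\begin{theorem}\label{tmain}
If $k\to\infty$ and $(n-k)n^{-2/3}\to\infty$, then $C_{n,k}\sim S(k/n)e^{nK(k/n)}$.
\end{theorem}

We use the scale \eqref{scale}. The hypothesis means that $N\to\infty$, and then $p\to\infty$ as well. It suffices to consider a subsequence along which $x\to x_*\in[0,\infty]$, and either always $x<1$ or always $x\ge1$. In this section, constants may depend on the subsequence and on the fixed test functions.

\subsection*{Renormalization}
Put $I_0=(0,1/x_*)$ and $I_1=(1/x_*,\infty)$; one of these may be empty. Define $\Gamma$ by
$$
N\Gamma(y)=n\gamma(xy)-t_0y.
$$
Then $\Gamma'$ converges with all derivatives, locally uniformly on $I_0\cup I_1$. The limit is $2y^2/(3\pi)$ if $x_*=0$, and $2/(\pi y^2)$ if $x_*=\infty$. In all cases $\lim\Gamma''$ is positive on $I_0$ and negative on $I_1$.

By Lemma \ref{lP}, on compact sets,
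\begin{equation}\label{ab}
e^{-it_0y-iN\Gamma(y)}(1+o(1))=\begin{cases}b&\text{on }I_0,\\a&\text{on }I_1,\end{cases}
\end{equation}
where $o(1)$ is understood in $C^\infty$. The other one of the functions $a,b$ is $O(e^{-cn})$ there, together with each of its derivatives. Define an even function $w$ and a number $\mathcal O$ by
$$
w=\lim\sqrt{\frac{\pi|\Gamma''|}2}\times\begin{cases}4/\pi&\text{on }I_0,\\1&\text{on }I_1,\end{cases}
\qquad\mathcal O=\exp\frac1\pi\int_\R\frac{\log w(y)}{1+y^2}\,dy.
$$
We shall prove that
\begin{equation}\label{goal}
\M\sim\sqrt N\,\mathcal O.
\end{equation}

Let $h\in C_c^\infty(I_j)$, and let $l\ge1$ be an integer. With $\pm$ the sign of $\Gamma''$ on $I_j$, put
$$
\phi_l(y)=\sqrt{2\pi N/l}\;e^{\pm i\pi/4}\,\big(h\sqrt{|\Gamma''|}\big)(y/l)\;e^{-it_0y-ilN\Gamma(y/l)}.
$$
Let $\tau=(t-t_0)/N$, let $y_t\in I_j$ solve $\Gamma'(y_t)=\tau$, and put $\psi(t)=(t-t_0)y_t-N\Gamma(y_t)$. Then $\psi'=y_t$ and $|dt|=N|\Gamma''(y)|\,dy$. The method of stationary phase \cite[Theorems 7.7.1 and 7.7.5]{Ho} gives, uniformly in $t\in\R$,
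\begin{equation}\label{sp}
\F\phi_l(t)=h(y_t)e^{il\psi(t)}+O\Big(\frac1{N(1+\tau^2)}\Big).
\end{equation}
Here and below, the main term is zero when there is no $y_t$ in the support of $h$. The estimate is uniform for $h$ in bounded subsets of $C_c^\infty(I_j)$.

Now let $h(-y)=\overline{h(y)}$, and let $h=\rho e^{i\kappa}$ for $y>0$, where $\rho\ge0$ belongs to $C_c^\infty(I_0\cup I_1)$ and $\kappa$ is smooth near its support. Put $\vartheta(t)=\psi(t)+\kappa(y_t)\mp\pi/4$. From \eqref{ab} and \eqref{sp} with $l=1$,
\begin{equation}\label{cos}
\begin{aligned}
\sqrt N\,\F[bh]&=\frac4\pi\,\frac\rho w(y_t)\cos\vartheta+\frac{o(1)}{1+\tau^2},&&y_t\in I_0,\\
\sqrt N\,\F[ah]&=\frac\rho w(y_t)\cos\vartheta+\frac{o(1)}{1+\tau^2},&&y_t\in I_1.
\end{aligned}
\end{equation}
The harmonic $\frac\rho w(y_t)\cos l\vartheta$ is, up to the error in \eqref{sp}, the real part of $\F\phi_l$ with the amplitude $\frac\rho we^{il(\kappa\mp\pi/4)}$.

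The next lemma says that $f$ has no higher harmonics, while $f^{(n)}$ may have arbitrary ones. This explains the factor $4/\pi$ in $w$.

\begin{lemma}\label{lharm}
Let $l\ge2$.

{\rm(a)} If $h\in C_c^\infty(I_1)$, then $\int_0^\infty u\,\F\phi_l\,dt\to0$, uniformly over pairs of norm at most one.

{\rm(b)} If $h\in C_c^\infty(I_0)$ vanishes near $1/(lx_*)$, then there are pairs with $\|u\|\to0$, $\|v-\F\phi_l\|\to0$ and $A(1)\to0$.
\end{lemma}

\begin{proof}
(a) The support of $\phi_l$ is a compact subset of $I_1$. Take $\chi=\phi_l/a$ in \eqref{id}. Since $b\chi$ is exponentially small in $C^1$, it is enough to show that $\int A\chi\to0$.

Write $A(z)E(z)=\int_0^\infty e^{-zt}\beta(t)\,dt$. Applying \eqref{carl} to $E(iy)e^{ity}$ gives $|\beta(t)|\le C(1+t+N)^{1/2}$. Moreover,
$$
\frac1{2\pi}\int A(iy)\chi(y)\,dy=\int_0^\infty\beta(t)\,\F[\chi/E(i\cdot)](-t)\,dt.
$$
By \eqref{ab}, $\chi/E$ is $\sqrt Ne^{-iN(l\Gamma(y/l)-\Gamma(y))}$ times an amplitude bounded in $C_c^\infty$. On its support, $\Gamma'(y/l)-\Gamma'(y)\ge c$, because $\Gamma'$ decreases on $I_1$. Repeated integration by parts gives $\F[\chi/E](-t)=O((N+t)^{-3})$ for $t\ge0$. This proves (a).

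(b) Let $g=\F[\bar b\phi_l]$, so that $g=O(\sqrt N)$. The support of $\phi_l$ avoids $1/x_*$. The part of $\bar b\phi_l$ on $I_1$ is exponentially small. On $I_0$ this function has the same form as $\chi$ in (a), but now $\Gamma'(y/l)-\Gamma'(y)\le-2c$. Integration by parts shows that $g$ and $g'$ tend to zero in $L^2(-cN,\infty)$.

Fix a smooth $\zeta$ with $\zeta=0$ for $t\le-1$ and $\zeta=1$ for $t\ge0$. Write $\zeta g=\F\sigma$. Then $\zeta g\to0$ in $W^1$, so $\|\sigma\|_1\to0$. Apply Lemma \ref{lcon} to
$$
\hat u=a\sigma,\qquad\hat v=\phi_l-b\sigma.
$$
We have $\bar b\hat v-\bar a\hat u=\bar b\phi_l-\sigma=B(-iy)$, where $B(z)=\int_{-\infty}^0e^{zt}(1-\zeta)g\,dt$. The bounds on $g$ give $B(1)\to0$, and (b) follows.
\end{proof}

\subsection*{The limit problem}
Let $Z$ be a finite set of positive numbers, containing $1/x_*$ if $0<x_*<\infty$. Put
$$
E_Z(z)=E(z)\prod_{s\in Z}\frac{(s^2+z^2)^2}{(1+z)^4}.
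$$
By \eqref{gamma}, for either sign the function $\log(w^{\pm1}/|E_Z(iy)|)$ is even, is integrable against $dy/(1+y^2)$, and tends to $+\infty$ at $0$, $\pm Z$ and $\infty$. Elsewhere it is continuous. So it can be approximated in the mean, from below, by functions $\Re q\big(\frac{1-iy}{1+iy}\big)$, where $q$ is a real polynomial.

Thus for every $\delta>0$ and either sign there is a function $G(z)=E_Z(z)\exp q\big(\frac{1-z}{1+z}\big)$ such that
\begin{equation}\label{G}
|G(iy)|\le w(y)^{\pm1},\qquad G(1)\ge(1-\delta)\,\mathcal O^{\pm1}.
\end{equation}
Below, $\eta$ denotes an even smooth function with $0\le\eta\le1$, whose support is compact and avoids $0$ and $\pm Z$.

\begin{proof}[Proof of Theorem \ref{tmain}]
\emph{Upper bound in \eqref{goal}.} Take $G$ from \eqref{G} with the lower sign. Poisson's formula for $AG$ gives
$$
A(1)=\frac1{2\pi}\int A(iy)\chi(y)\,dy,\qquad\chi(y)=\frac{2G(iy)}{G(1)(1+y^2)}.
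$$
Choose $\eta$ so that $\|(1-\eta)\chi\|_2$ is small. By \eqref{carl} and \eqref{L}, the contribution of $(1-\eta)\chi$ is then at most $\delta\sqrt N$ for large $n$. To $h=\eta\chi$ we apply \eqref{id} and \eqref{cos}.

The derivative $\vartheta'=y_t+O(1/N)$ stays away from zero, and the amplitudes vary on the scale $N$. So in the integrals below a continuous periodic function of $\vartheta$ may be replaced by its mean. The mean of $|\cos\vartheta|$ is $2/\pi$, and $|\Gamma''|\to\pi w^2/8$ on $I_0$. Hence
$$
\Big|\int_0^\infty v\,\F[bh]\,dt\Big|\le\frac{\sqrt N}\pi\int_{I_0}\rho w\,dy+o(\sqrt N).
$$

For the term with $u$, let $\mathcal K_M$ be the Fej\'er kernel of degree $M-1$, with mean $1$. The polynomial
$$
\Xi(\vartheta)=\frac{\mathcal K_M(\vartheta)-\mathcal K_M(\vartheta+\pi)}{4(1-1/M)}=\cos\vartheta+\sum_{3\le l<M}c_l\cos l\vartheta
$$
has mean modulus at most $1/(2-2/M)$. By Lemma \ref{lharm}(a), replacing $\cos\vartheta$ by $\Xi(\vartheta)$ changes $\int u\,\F[ah]$ by $o(\sqrt N)$. Since $|\Gamma''|\to2w^2/\pi$ on $I_1$,
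$$
\Big|\int_0^\infty u\,\F[ah]\,dt\Big|\le\frac{\sqrt N}{\pi(1-1/M)}\int_{I_1}\rho w\,dy+o(\sqrt N).
$$
By \eqref{G}, $\frac1\pi\int_0^\infty\rho w\,dy\le1/G(1)\le\mathcal O/(1-\delta)$. Letting $M\to\infty$ and $\delta\to0$, we get $\limsup\M/\sqrt N\le\mathcal O$.

\smallskip
\emph{Lower bound in \eqref{goal}.} Fix $M$. The Fej\'er mean of $\operatorname{sgn}\cos\vartheta$,
$$
\Xi(\vartheta)=\frac4\pi\Big(1-\frac1M\Big)\cos\vartheta+\sum_{3\le l<M}d_l\cos l\vartheta,
$$
satisfies $|\Xi|\le1$. If $0<x_*<\infty$, let $Z$ contain the points $1/(lx_*)$, $1\le l<M$. Take $G$ from \eqref{G} with the upper sign, and put $B=(1-1/M)\sqrt N\,G$.

The function $G$ vanishes to order three at $0$ and $\infty$, and to order two at $\pm iZ$. So we can choose $\eta$ with $\|(1-\eta)G(-i\cdot)\|_*\le\delta$. Apply Lemma \ref{lvdc} to this remainder, and \eqref{cos} to $h=\eta G(-i\cdot)$, for which $\rho\le w$. We obtain
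$$
\|u_B\|_\infty\le1+C\delta+o(1),\qquad
v_B=\frac4\pi\Big(1-\frac1M\Big)\frac\rho w(y_t)\cos\vartheta+O(\delta)+o(1),
$$
where the constants in front of $\delta$ are absolute.

For each $3\le l<M$, add to $(u_B,v_B)$ the real part of the pair from Lemma \ref{lharm}(b), multiplied by $d_l$, so that $v$ acquires the term $d_l\frac\rho w(y_t)\cos l\vartheta+o(1)$. The new pair has
$$
v=\frac\rho w(y_t)\,\Xi(\vartheta)+O(\delta)+o(1).
$$
So its norm is at most $1+C\delta+o(1)$. By Lemmas \ref{lcon} and \ref{lharm}(b),
$$
A(1)=B(1)+o(1)\ge(1-1/M)(1-\delta)\sqrt N\,\mathcal O+o(1).
$$
Letting $\delta\to0$ and $M\to\infty$, we obtain \eqref{goal}.

\smallskip
\emph{The constant.} Let $w_n$ be defined like $w$, but before the passage to the limit and with the break point $1/x$. By \eqref{gamma}, $|\log w_n(y)|\le C(1+|\log y|+L(xy))$ for $y>0$. These functions are uniformly integrable against $dy/(1+y^2)$. So $\mathcal O$ is the limit of the same expression formed with $w_n$.

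Now $\pi N|\Gamma''(y)|/2=nD(xy)/(2y^2)$ and $\frac2\pi\arctan(1/x)=\theta$. Hence
$$
\sqrt N\,\mathcal O\sim\Big(\frac4\pi\Big)^\theta\sqrt{\frac n2}\,\exp\left\{\frac1\pi\int_0^\infty\frac{\log D(xy)}{1+y^2}\,dy\right\}.
$$
Substituting this and $2\pi p=2n\sin\pi\theta$ in \eqref{red} completes the proof.
\end{proof}

\section{Appendix}

Formulas \eqref{left} and \eqref{main} were obtained by different arguments, so their agreement is a check on the constants. As $y\to\infty$ we have $D(y)\sim4/y$, whence $S(\theta)\to1/\sqrt2$ as $\theta\to0$. By Stirling's formula, the right side of \eqref{left} is asymptotic to $\frac1{\sqrt2}(2en/\pi k)^k$ for large $k$. This is the value given by \eqref{main} when $k\to\infty$ and $k=o(n^{2/3})$.

At the other end, \eqref{main} and \eqref{right} are separated by the window $n-k\asymp n^{2/3}$, where $N\asymp1$. There the renormalized phase is cubic, but it is not multiplied by a large parameter, and the harmonics of $f^{(n)}$ no longer decouple. We expect that $\M$ has a limit when $N$ tends to a positive number, given by a nonlinear extremal problem for Airy integrals. We have not proved this. In that window our result is the two-sided estimate \eqref{order}.

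\begin{thebibliography}{99}

\bibitem{Ar} V. V. Arestov, \emph{Approximation of unbounded operators by bounded operators and related extremal problems}, Russian Math. Surveys 51 (1996), 1093--1126.

\bibitem{Bo} R. P. Boas, \emph{Entire Functions}, Academic Press, 1954.

\bibitem{Bu} S. Butterworth, \emph{On the theory of filter amplifiers}, Experimental Wireless and the Wireless Engineer 7 (1930), 536--541.

\bibitem{EY} A. Eremenko and P. Yuditskii, \emph{Uniform approximation of $\operatorname{sgn}x$ by polynomials and entire functions}, J. Anal. Math. 101 (2007), 313--324.

\bibitem{Ga} V. N. Gabushin, \emph{On the best approximation of the differentiation operator on the half-line}, Mat. Zametki 6 (1969), 573--582.

\bibitem{Gz} M. I. Ganzburg, \emph{Asymptotics of sharp constants in Markov--Bernstein--Nikolskii type inequalities with exponential weights}, arXiv:2103.09371.

\bibitem{Ho} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I}, Springer, 1983.

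\bibitem{Ka} G. A. Kalyabin, \emph{Sharp constants in inequalities for intermediate derivatives (the Gabushin case)}, Funct. Anal. Appl. 38 (2004), 184--191.

\bibitem{Ko} A. N. Kolmogorov, \emph{On inequalities between the upper bounds of the successive derivatives of an arbitrary function on an infinite interval}, Uchen. Zap. Moskov. Gos. Univ. Mat. 30 (1939), 3--16.

\bibitem{La} E. Landau, \emph{Einige Ungleichungen f\"ur zweimal differentiierbare Funktionen}, Proc. London Math. Soc. (2) 13 (1913), 43--49.

\bibitem{Ma} A. P. Matorin, \emph{On inequalities between the maxima of the absolute values of a function and its derivatives on a half-line}, Ukrain. Mat. Zh. 7 (1955), 262--266.

\bibitem{NPVY} F. Nazarov, F. Peherstorfer, A. Volberg and P. Yuditskii, \emph{Asymptotics of the best polynomial approximation of $|x|^p$ and of the best Laurent polynomial approximation of $\operatorname{sgn}(x)$ on two symmetric intervals}, Constr. Approx. 29 (2009), 23--39; arXiv:0903.3652.

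\bibitem{SC} I. J. Schoenberg and A. Cavaretta, \emph{Solution of Landau's problem concerning higher derivatives on the halfline}, MRC Technical Summary Report 1050, University of Wisconsin, 1970.

\bibitem{Sh} A. Shadrin, \emph{The Landau--Kolmogorov inequality revisited}, Discrete Contin. Dyn. Syst. 34 (2014), 1183--1210.

\bibitem{St} S. B. Stechkin, \emph{On the inequalities between the upper bounds of the derivatives of an arbitrary function on the half-line}, Mat. Zametki 1 (1967), 665--674.

\bibitem{Sn} E. M. Stein, \emph{Harmonic Analysis}, Princeton University Press, 1993.

\bibitem{Wi} H. Widom, \emph{Extremal polynomials associated with a system of curves in the complex plane}, Adv. Math. 3 (1969), 127--232.

\end{thebibliography}

\end{document}
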